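\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{cor}{Corollaries}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Topological rigidity of quiver representations}
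\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two real representations of a quiver are topologically equivalent if they are intertwined by homeomorphisms at the vertices. We determine all quivers for which topologically equivalent representations are always isomorphic. They form an explicit class of oriented trees. It contains every tree with a single source, and so it contains quivers of wild representation type.

This extends the theorem of Rybalkina and Sergeichuk for type $A$ quivers as far as it can go. In Dynkin types $D$ and $E$ the answer depends on the orientation; for example, exactly half of the orientations of $E_8$ have this property.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and History}
A representation of a quiver is a diagram of vector spaces and linear maps. Such diagrams are usually classified up to linear changes of coordinates. Over $\R$ or $\C$ one can instead allow arbitrary homeomorphisms at the vertices, and ask how much of the linear classification survives.

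For a single linear operator this is a classical problem. The operators $x\mapsto 2x$ and $x\mapsto 8x$ on $\R$ are conjugate by the homeomorphism $x\mapsto x^3$, so information is certainly lost. Kuiper and Robbin gave the topological classification of operators having no root of unity as an eigenvalue, and reduced the general case to periodic operators \cite{KuiperRobbin}. Cappell and Shaneson then found periodic operators which are topologically, but not linearly, conjugate \cite{CS}.

Rybalkina and Sergeichuk took up the problem for other quivers. They proved that for a type $A$ quiver, with any orientation, topological equivalence implies linear isomorphism \cite{RSchains}. Oriented cycles \cite{RScycles} and matrix pencils \cite{FRS} were later reduced to the case of one operator, and an analogous question for systems of bilinear and sesquilinear forms was treated in \cite{FFRS}.

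These results leave open the question of which quivers behave like those of type $A$. To our knowledge it had not been answered even in Dynkin types $D$ and $E$. In type $A$, a representation is determined by the dimensions of spaces which can be described without using addition, and these dimensions are preserved by homeomorphisms. Once representations have continuous parameters, counting dimensions is no longer enough.

We also mention a related theme in singularity theory and web geometry: diagrams in which several maps share a source tend to be topologically rigid. See the work of Dufour \cite{Dufour} and Nakai \cite{Nakai}.

\subsection{Main results}\label{sect:main}
Call a quiver \textbf{rigid} if any two topologically equivalent real representations of it are isomorphic. Our first main result is the source of all the rigid quivers in this paper (Theorem \ref{thm:onesource}).

\begin{thm}
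Every oriented tree with exactly one source is rigid.
\end{thm}

No injectivity, surjectivity or general position is assumed of the representations. The proof turns a homeomorphism into a linear morphism by integrating it against a compatible family of measures.

Our second main result is the complete list of rigid quivers. It needs some terminology. Let $z$ be a vertex of an oriented tree $Q$. A \textbf{branch} at $z$ is a connected component of $Q\setminus\{z\}$, together with $z$ and the arrow joining them. An arrow of a branch is \textbf{inward} if it points toward $z$, and \textbf{outward} otherwise. We call $z$ a \textbf{junction} if it has at least three branches, at least two of which contain an inward arrow.

For $k\geq 1$, we say that a branch at $z$ has
\begin{itemize}
\item \textbf{type $(k,p)$}, where $0\le p<\infty$, if it is a path with $k$ inward and $p$ outward arrows, in any order;
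\item \textbf{type $(k,\infty)$} if it consists of a path from $z$ to a vertex $s$, with exactly $k$ inward arrows including the last one, and a tree of outward arrows attached at $s$ which has at least two leaves other than $s$.
\end{itemize}
The tree $Q$ has \textbf{type $(k,p;\,l,n;\,m)$}, where $k\geq l\geq 1$ and $m\geq 1$, if it has a vertex with exactly three branches: one of type $(k,p)$, one of type $(l,n)$, and a path of $m$ outward arrows. The following is Theorem \ref{thm:main}.

\begin{thm}
A connected quiver is rigid if and only if it is a tree which either has no junction or has one of the following types.
\begin{equation}\label{eq:list}
\begin{array}{cll}
\textup{(R1)} & (1,p;\,1,n;\,m) & p\le\infty,\ n\le\infty,\ m\geq 1\\
\textup{(R2)} & (k,p;\,1,0;\,1) & k\geq 1,\ p\le\infty\\
\textup{(R3)} & (2,p;\,1,n;\,1) & p\le\infty,\ n<\infty\\
\textup{(R4)} & (2,p;\,1,0;\,2) & p<\infty\\
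\textup{(R5)} & (3,p;\,1,1;\,1) & p<\infty\\
\textup{(R6)} & (2,0;\,1,0;\,3) &
\end{array}
\end{equation}
\end{thm}

In Section \ref{sect:consequences} we deduce the following statements.

\begin{cor}\leavevmode
\begin{enumerate}
\item A type $D$ quiver is rigid if and only if some branch at its trivalent vertex has no inward arrow. The diagrams $E_6$, $E_7$ and $E_8$ have exactly $22$, $38$ and $64$ rigid orientations, out of $32$, $64$ and $128$.
\item Two complex representations of a rigid quiver are topologically equivalent if and only if their indecomposable summands agree up to complex conjugation.
\item Two finite families of foliations of $\R^d$ by parallel affine subspaces are homeomorphic if and only if they are linearly equivalent.
\end{enumerate}
\end{cor}

A type $A$ quiver has no junction, so the theorem of \cite{RSchains} is a special case. We do not use it in the proof.

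\begin{remark}
The only outside results needed for the two theorems are the Krull--Schmidt theorem, Fitting's lemma, Sard's theorem, and Brouwer's theorems on fixed points and invariance of dimension. For quivers which are not rigid, we make no attempt to list the topological equivalence classes.
\end{remark}

\section{Background}
All quivers are finite, and may have loops and multiple arrows. Vector spaces are finite-dimensional, and real unless we say otherwise.

\subsection{Quiver representations}
We write $t\alpha$ and $h\alpha$ for the tail and head of an arrow $\alpha$. A \textbf{source} is a vertex with no incoming arrow, and a \textbf{sink} is one with no outgoing arrow. A \textbf{tree} is a quiver whose underlying graph is a tree. Counting arrows shows that a tree has exactly one source if and only if each vertex has at most one incoming arrow.

A \textbf{representation} $M$ consists of vector spaces $M_z$ at the vertices and linear maps $M_\alpha\colon M_{t\alpha}\to M_{h\alpha}$. We write $M\cong N$ for isomorphism. By the Krull--Schmidt theorem, direct summands can be cancelled: $M\oplus X\cong N\oplus X$ implies $M\cong N$.

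\subsection{Topological equivalence}
A \textbf{topological equivalence} $\phi\colon M\to N$ is a family of homeomorphisms $\phi_z\colon M_z\to N_z$ such that
\begin{equation}\label{eq:intertwine}
\phi_{h\alpha}\circ M_\alpha=N_\alpha\circ\phi_{t\alpha}\qquad\text{for every arrow }\alpha.
\end{equation}
We write $M\sim N$ when one exists. In that case $\dim M_z=\dim N_z$ for all $z$, by invariance of dimension. A quiver is rigid if and only if each of its connected components is.

\subsection{Minors}
A \textbf{minor} of $Q$ is a quiver obtained from it by repeatedly deleting arrows, deleting isolated vertices, and contracting arrows which are not loops. We compare a quiver with its minors by placing identity maps on the contracted arrows. This is the device of shrinking bijective arrows, used for orbit closures by Bongartz \cite[\S5.2]{Bongartz} and by Kinser and Rajchgot \cite[\S5]{KinserRajchgot}.

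\begin{lemma}\label{lem:minor}
Every minor of a rigid quiver is rigid.
\end{lemma}

\begin{proof}
It is enough to treat a single operation. Given a representation $M$ of the minor, define a representation $\widetilde M$ of $Q$ by placing $0$ on the deleted vertex or arrow, or the identity map on the contracted arrow. Then $M\sim N$ implies $\widetilde M\sim\widetilde N$, and hence $\widetilde M\cong\widetilde N$. Such an isomorphism has equal components at the two ends of a contracted arrow, so in each case it gives $M\cong N$.
\end{proof}

\subsection{Measures}\label{sect:measures}
For a vector space $V$, let $\cM(V)$ be the space of finite signed Borel measures on $V$ with compact support. It is a commutative ring under convolution $*$, whose unit is the point mass $\delta$ at the origin. A linear map $f\colon V\to V'$ induces a ring homomorphism $f_*\colon\cM(V)\to\cM(V')$.

A \textbf{smooth measure on a subspace} $W\subseteq V$ is the product of a Lebesgue measure on $W$ with a compactly supported $C^\infty$ function on $W$, regarded as an element of $\cM(V)$. If $\sigma$ is one, then so is its derivative $\partial_w\sigma$ for each $w\in W$. Moreover, $f_*\sigma$ is a smooth measure on $f(W)$, and
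\[
f_*(\partial_w\sigma)=\partial_{f(w)}f_*\sigma.
\]
If $\sigma'$ is a smooth measure on $W'$, then $\sigma*\sigma'$ is a smooth measure on $W+W'$, and $\partial_w(\sigma*\sigma')=(\partial_w\sigma)*\sigma'$ for $w\in W$.

For a subspace $K\subseteq V$, define the ideal
\[
I(K):=\ker\bigl(\cM(V)\to\cM(V/K)\bigr),
\]
and fix a smooth probability measure $\rho_K$ on $K$. Note that $I(0)=0$ and $\delta-\rho_K\in I(K)$.

\begin{lemma}\label{lem:sum}
For subspaces $K,K'\subseteq V$ we have $I(K+K')=I(K)+I(K')$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. Choose a basis of $V$ containing bases of $K$ and of $K'$. It gives commuting projections $e,e'\colon V\to V$ with kernels $K$ and $K'$, and $e'e$ has kernel $K+K'$. For $c\in I(K+K')$, write $c=(c-e_*c)+e_*c$. The first term is killed by $e_*$ and the second by $e'_*$.
\end{proof}

\section{Linearizing homeomorphisms for trees with one source}

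In this section $Q$ is a tree with a single source $s$, and $M$ is a representation of $Q$. Differentiating a smoothed version of $\phi_s$ gives a linear map at $s$. The work lies in extending it to a morphism of representations. We proceed in three steps.
\begin{itemize}
\item In Section \ref{sect:partition} we prove an algebraic substitute for a partition of unity in $\cM(V)$.
\item In Section \ref{sect:family} we use it to construct linear maps $M_z\to\cM(M_z)$ which commute with the arrows.
\item In Section \ref{sect:integrate} we integrate a topological equivalence against these measures.
\end{itemize}
The following example shows the mechanism in the first nontrivial case.

\begin{example}
Suppose that $M$ consists of an inclusion $S\subseteq V$ and quotient maps $V\to V/K_i$ for $1\le i\le t$. Let $\sigma$ be a smooth measure on $S$. We want a linear map $\mu\colon V\to\cM(V)$ with $\mu(v)=\partial_v\sigma$ for $v\in S$, and with $\mu(K_i)\subseteq I(K_i)$. We cannot use $\partial_v\sigma$ for all $v$, since this is not a measure when $v\notin S$.

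For each $T\subseteq\{1,\dots,t\}$, choose a projection $P_T$ of $V$ onto $S+\sum_{i\in T}K_i$. Writing products for convolutions, put
\[
\mu(v)=\sum_T\ \prod_{i\notin T}(\delta-\rho_{K_i})\;*\;\partial_{P_Tv}\Bigl(\sigma*\prod_{i\in T}\rho_{K_i}\Bigr).
\]
For $v\in S$ the sum collapses to $\partial_v\sigma$. For $v\in K_i$ every term lies in $I(K_i)$: because of the first factor when $i\notin T$, and because of the second when $i\in T$.
\end{example}

\subsection{A partition of unity}\label{sect:partition}
Let $\cK$ be a finite set of subspaces of $V$ which contains $0$ and is closed under sums. For any subspace $W\subseteq V$, put
\begin{equation}\label{eq:JW}
J_W:=\bigcap_{K\in\cK,\ K\not\subseteq W}I(K).
\end{equation}
Empty intersections and products of ideals are understood to be $\cM(V)$.

\begin{lemma}\label{lem:partition}
Let $\cA\subseteq\cK$ be any subset, and let $J=\bigcap_{K\in\cK\setminus\cA}I(K)$. For each $r\geq1$, some power of $J$ is contained in the ideal
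\[
\mathfrak a:=\sum_{K\in\cA}\rho_K*J_K^{\,r}.
\]
\end{lemma}

\begin{proof}
Call an ideal \emph{small} if some power of it lies in $\mathfrak a$. Finite sums of small ideals are small, as are ideals contained in small ideals. For $\cD\subseteq\cK$, put
\[
\mathfrak b_\cD:=J\cdot\prod_{K\in\cD}I(K).
\]
We show by descending induction on $\cD$ that $\mathfrak b_\cD$ is small. The case $\cD=\varnothing$ is the lemma. If $\cD=\cK$, then $\mathfrak b_\cD=0$ because $I(0)=0$.

Suppose that $\cD\neq\cK$, and let $K_0\in\cK$ be the sum of the members of $\cK\setminus\cD$. By induction, $\mathfrak b_\cD I(K)$ is small for each $K\in\cK\setminus\cD$. By Lemma \ref{lem:sum}, the ideal $\mathfrak b_\cD I(K_0)$ is therefore small.

If $K_0\notin\cA$, then $\mathfrak b_\cD\subseteq J\subseteq I(K_0)$. So $\mathfrak b_\cD^2$ is small, and hence so is $\mathfrak b_\cD$.

If $K_0\in\cA$, observe that every $K\not\subseteq K_0$ in $\cK$ belongs to $\cD$. Thus $\mathfrak b_\cD\subseteq J_{K_0}$, and $\rho_{K_0}*\mathfrak b_\cD$ is small. Since $\delta=\rho_{K_0}+(\delta-\rho_{K_0})$, we have
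\[
\mathfrak b_\cD\subseteq\rho_{K_0}*\mathfrak b_\cD+\mathfrak b_\cD I(K_0),
\]
and the right side is small.
\end{proof}

\subsection{Compatible families of measures}\label{sect:family}

\begin{proposition}\label{prop:measures}
Let $\sigma$ be a smooth measure on $M_s$. There are linear maps $\mu_z\colon M_z\to\cM(M_z)$ such that $\mu_s(v)=\partial_v\sigma$ and
\begin{equation}\label{eq:compatible}
(M_\alpha)_*\,\mu_{t\alpha}(v)=\mu_{h\alpha}(M_\alpha v)
\end{equation}
for all arrows $\alpha$ and all $v\in M_{t\alpha}$.
\end{proposition}

\begin{proof}
We first choose some data, working from the sinks toward $s$. Let $\cK_z$ be the set of all sums of subspaces of the form $M_\alpha^{-1}(K)$, where $t\alpha=z$ and $K\in\cK_{h\alpha}$. We include the empty sum $0$. Then $\cK_z$ is finite and closed under sums, and it contains $\ker M_\alpha$ whenever $t\alpha=z$. The ideals \eqref{eq:JW} in $\cM(M_z)$ are always formed using $\cK_z$.

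In the same order, choose integers $r_z\geq1$ such that, for each arrow $\alpha$ and each subset $\cA\subseteq\cK_{h\alpha}$, we have
\begin{equation}\label{eq:exponents}
\Bigl(\bigcap_{K\in\cK_{h\alpha}\setminus\cA}I(K)\Bigr)^{r_{t\alpha}}\subseteq\ \sum_{K\in\cA}\rho_K*J_K^{\,r_{h\alpha}}.
\end{equation}
This is possible by Lemma \ref{lem:partition}, as there are finitely many pairs $(\alpha,\cA)$.

Call a linear map $\mu\colon M_z\to\cM(M_z)$ \emph{elementary} if it has the form
\[
\mu(v)=c*\partial_{Pv}\tau,
\]
where $P$ is a projection of $M_z$ onto a subspace $W$, the measure $\tau$ is smooth on $W$, and $c\in J_W^{\,r_z}$. The prescribed map $\mu_s$ is elementary, with $W=M_s$ and $c=\delta$. Every other vertex has exactly one incoming arrow. So the $\mu_z$ can be constructed one at a time, moving away from $s$, once we know the following.

\smallskip
\emph{Claim.} Let $\alpha\colon z\to z'$ be an arrow, let $f=M_\alpha$, and let $\mu$ be elementary at $z$. Then there is a finite sum $\mu'$ of elementary maps at $z'$ with $\mu'\circ f=f_*\circ\mu$.
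\smallskip

If $\ker f\not\subseteq W$, then $c\in I(\ker f)$. Thus $f_*c=0$, and we take $\mu'=0$.

Now assume that $\ker f\subseteq W$. Then $P$ induces a projection $\bar P$ of $\im f$ onto $f(W)$, and
\begin{equation}\label{eq:push}
f_*\mu(v)=f_*c*\partial_{\bar Pf(v)}f_*\tau.
\end{equation}
Let
\[
\cA=\{K\in\cK_{z'}\mid K\cap\im f\subseteq f(W)\}.
\]
If $K\in\cK_{z'}\setminus\cA$, then $f^{-1}(K)$ is a member of $\cK_z$ which is not contained in $W$. Hence $f_*(J_W)\subseteq f_*I(f^{-1}K)\subseteq I(K)$. It follows that $f_*c$ lies in the left side of \eqref{eq:exponents}, so
\[
f_*c=\sum_{K\in\cA}c_K*\rho_K\qquad\text{with }c_K\in J_K^{\,r_{z'}}.
\]

For $K\in\cA$, put $W_K=f(W)+K$. By the modular law,
\[
W_K\cap\im f=f(W)+(K\cap\im f)=f(W).
\]
So $\bar P$ and the identity of $W_K$ agree where both are defined, and there is a projection $P_K$ of $M_{z'}$ onto $W_K$ which extends $\bar P$. Define
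\[
\mu'(v')=\sum_{K\in\cA}c_K*\partial_{P_Kv'}(f_*\tau*\rho_K).
\]
Each term is elementary, because $f_*\tau*\rho_K$ is smooth on $W_K$ and $J_K\subseteq J_{W_K}$. For $v'=f(v)$, every $P_Kv'$ equals $\bar Pf(v)\in f(W)$, so the sum reduces to \eqref{eq:push}. This proves the claim.
\end{proof}

\subsection{From homeomorphisms to isomorphisms}\label{sect:integrate}
Smoothing a continuous solution by integration is a classical method for functional equations; see \cite{Aczel}. Here it takes the following form.

\begin{proposition}\label{prop:linearize}
If $M\sim N$, then there is a linear morphism $L\colon M\to N$ such that $L_s$ is invertible.
\end{proposition}

\begin{proof}
Let $\phi\colon M\to N$ be a topological equivalence. If $M_s=0$ we take $L=0$, so assume otherwise. Fix Euclidean norms on $M_s$ and $N_s$, and let $B\subset N_s$ be the closed unit ball. Choose a compactly supported mollifier $\eta$ such that the smooth map $g=\phi_s*\eta$ satisfies $|g-\phi_s|\le 1/2$ on the compact set $\phi_s^{-1}(B)$.

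For $|y_0|\le1/2$, the map $y\mapsto y_0+y-g(\phi_s^{-1}y)$ sends $B$ to itself. It has a fixed point, so $y_0$ is in the image of $g$. By Sard's theorem, there is a point $x\in M_s$ at which the derivative $D_xg$ is surjective. Since $\dim M_s=\dim N_s$, it is invertible.

Apply Proposition \ref{prop:measures} to $\sigma=-\eta(x-y)\,dy$, and define linear maps
\[
L_z\colon M_z\to N_z,\qquad L_z(v)=\int\phi_z\,d\mu_z(v).
\]
The integrals exist because $\phi_z$ is continuous and the measures have compact support. By \eqref{eq:intertwine} and \eqref{eq:compatible},
\[
N_\alpha L_{t\alpha}(v)=\int(\phi_{h\alpha}\circ M_\alpha)\,d\mu_{t\alpha}(v)=L_{h\alpha}(M_\alpha v),
\]
so $L$ is a morphism. Finally, $L_s(v)=\int\phi_s(y)\,(\partial_v\eta)(x-y)\,dy=D_xg(v)$.
\end{proof}

The morphism $L$ need not be invertible at the other vertices. This is repaired by induction.

\begin{theorem}\label{thm:onesource}
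Every tree with exactly one source is rigid.
\end{theorem}

\begin{proof}
We use induction on the number of vertices. Let $M\sim N$. Proposition \ref{prop:linearize} gives morphisms $L\colon M\to N$ and $L'\colon N\to M$ which are invertible at $s$. By Fitting's lemma, for large $j$ we have $M=M'\oplus M''$ and $N=N'\oplus N''$, where
\[
M'=\im(L'L)^j,\quad M''=\ker(L'L)^j,\quad N'=\im(LL')^j,\quad N''=\ker(LL')^j.
\]
The maps $L$ and $L'$ restrict to morphisms between $M'$ and $N'$, and both composites are automorphisms. So $M'\cong N'$. The summands $M''$ and $N''$ vanish at $s$.

Each component of $Q\setminus\{s\}$ is a tree with one source. By induction, the restrictions of $M$ and $N$ to $Q\setminus\{s\}$ are isomorphic. Cancelling the restrictions of $M'$ and $N'$, we see that $M''$ and $N''$ have isomorphic restrictions. Since both vanish at $s$, we get $M''\cong N''$, and so $M\cong N$.
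\end{proof}

\section{Changing the orientation using fiber products}

\subsection{The basic move}
Suppose that a tree $Q$ has vertices $v_0,\dots,v_m$, with $m\geq0$, such that the arrows incident to them are exactly
\begin{equation}\label{eq:before}
a\longrightarrow v_0\longleftarrow b,\qquad v_0\longrightarrow v_1\longrightarrow\cdots\longrightarrow v_m.
\end{equation}
Let $Q'$ be the tree obtained by replacing the $v_i$ and these arrows with
\begin{equation}\label{eq:after}
u_0\longrightarrow u_1\longrightarrow\cdots\longrightarrow u_m,\qquad a\longleftarrow u_m\longrightarrow b.
\end{equation}
We say that $Q'$ is obtained from $Q$ by a \textbf{move}. When $m=0$, the move reverses the two arrows at a sink of valence two, and we call it a \textbf{reflection}. In that case the functor below is the reflection functor of Bernstein, Gelfand and Ponomarev \cite{BGP}, which also underlies the diamond principle of Carlsson and de Silva \cite{CdS}. What matters for us is that a fiber product of two maps can be formed without using addition.

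\begin{proposition}\label{prop:move}
If $Q'$ is obtained from $Q$ by a move and $Q'$ is rigid, then $Q$ is rigid.
\end{proposition}

\begin{proof}
For a representation $M$ of $Q$, let
\[
R_i=\{(x,y)\in M_a\times M_b\mid x\text{ and }y\text{ have the same image in }M_{v_i}\}.
\]
Define a representation $FM$ of $Q'$ by placing $R_i$ at $u_i$, using the inclusions and the two projections on the arrows \eqref{eq:after}, and leaving everything else unchanged. A topological equivalence $\phi\colon M\to N$ induces one from $FM$ to $FN$, given at each $u_i$ by the restriction of $\phi_a\times\phi_b$. So $M\sim N$ implies $FM\cong FN$.

Let $U_i\subseteq M_{v_i}$ be the sum of the images of $M_a$ and $M_b$. Let $M^\circ\subseteq M$ be the subrepresentation which equals $U_i$ at $v_i$ and agrees with $M$ elsewhere. Since
\[
U_i\cong(M_a\oplus M_b)/\{(x,-y)\mid(x,y)\in R_i\},
\]
an isomorphism $FM\cong FN$ induces an isomorphism $M^\circ\cong N^\circ$.

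Next, $M^\circ$ is a direct summand of $M$. Choose any complement $E_m$ of $U_m$. Given a complement $E_{i+1}$ of $U_{i+1}$, its preimage in $M_{v_i}$ spans $M_{v_i}$ together with $U_i$, because $U_i\to U_{i+1}$ is surjective. So we can choose a complement $E_i$ of $U_i$ inside that preimage. Thus $M=M^\circ\oplus E$, where $E$ is supported on the path $v_0\to\cdots\to v_m$. In the same way, $N=N^\circ\oplus E'$.

This path has one source, so the restrictions of $M$ and $N$ to it are isomorphic by Theorem \ref{thm:onesource}. Cancelling the restrictions of $M^\circ$ and $N^\circ$ gives $E\cong E'$. Therefore $M\cong N$.
\end{proof}

\subsection{Moving to a tree with one source}
We will use the following observation. A branch at $z$ contains an inward arrow if and only if it contains a source of $Q$ other than $z$. Indeed, following arrows backward from an inward arrow leads away from $z$ and ends at a source. Conversely, the first arrow on the path from a source to $z$ is inward.

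\begin{proposition}\label{prop:nojunction}
Every tree with no junction is rigid.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:onesource}, we may assume that there are at least two sources. Choose two at maximal distance, and let $\Pi$ be the path between them. Each interior vertex of $\Pi$ has two branches containing inward arrows. It is not a junction, so it has valence two. Every arrow outside $\Pi$ points away from $\Pi$, since otherwise there would be a source beyond one of the ends of $\Pi$.

Reflect at interior sinks of $\Pi$ for as long as there are any. Each step replaces a pair $\to\,\leftarrow$ by $\leftarrow\,\to$, so the process ends. In the resulting tree every vertex has at most one incoming arrow. Now apply Theorem \ref{thm:onesource} and Proposition \ref{prop:move}.
\end{proof}

\begin{proposition}\label{prop:sixtypes}
Every tree of one of the types \eqref{eq:list} is rigid.
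\end{proposition}

\begin{proof}
Let $Q$ have type $(k,p;\,1,n;\,m)$ at the vertex $z$. Reading along a branch away from $z$, a reflection replaces an outward arrow followed by an inward one with an inward arrow followed by an outward one. It does not change the type. By Proposition \ref{prop:move}, we may thus assume that the inward arrows come first in each branch.

Then \eqref{eq:before} holds with $v_0=z$, where $a$ lies in the first branch and $b$ in the second. Perform this move. If $k=1$, the new tree has $u_0$ as its only source. This proves rigidity in type (R1).

If $k\geq2$ and $n<\infty$, the three branches at $u_m$ are
\[
\text{one of type }(k-1,p+1),\qquad\text{one of type }(m,0),\qquad\text{a path of }n+1\text{ outward arrows},
\]
where $\infty+1=\infty$. After ordering the first two branches, the move has the following effect on types.
\[
\begin{array}{clcll}
\text{(R2)} & (k,p;\,1,0;\,1) & \longmapsto & (k-1,p+1;\,1,0;\,1) & \text{in (R2)}\\
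\text{(R3)} & (2,p;\,1,n;\,1) & \longmapsto & (1,p+1;\,1,0;\,n+1) & \text{in (R1)}\\
\text{(R4)} & (2,p;\,1,0;\,2) & \longmapsto & (2,0;\,1,p+1;\,1) & \text{in (R3)}\\
\text{(R5)} & (3,p;\,1,1;\,1) & \longmapsto & (2,p+1;\,1,0;\,2) & \text{in (R4)}\\
\text{(R6)} & (2,0;\,1,0;\,3) & \longmapsto & (3,0;\,1,1;\,1) & \text{in (R5)}
\end{array}
\]
The first line lowers $k$, and for $k=1$ type (R2) is contained in (R1). So every type leads to (R1), and Proposition \ref{prop:move} completes the proof.
\end{proof}

\section{Arbitrary quivers}

\subsection{Obstructions to rigidity}
All of our obstructions come from the homeomorphism
\begin{equation}\label{eq:cube}
\kappa\colon\R^d\to\R^d,\qquad(x_1,\dots,x_d)\mapsto(x_1^3,\dots,x_d^3).
\end{equation}
If a matrix has at most one nonzero entry in each row, then $\kappa$ intertwines it with its entrywise cube. We begin with the three smallest cases.

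\begin{example}\label{ex:small}
Each of the following representations $M(\lambda)$ satisfies $M(2)\sim M(8)$, using $\kappa$ at every vertex.
\begin{enumerate}
\item For the loop, take multiplication by $\lambda$ on $\R$.
\item For the star with three arrows into its center, take the maps $\R\to\R^3$ given by the vectors
\begin{equation}\label{eq:three}
\ell_1=(1,0,1),\qquad\ell_2=(1,1,0),\qquad\ell_3=(1,-1,\lambda).
\end{equation}
These span a plane when $\lambda=2$, and all of $\R^3$ when $\lambda=8$.
\item For the star with two arrows into its center and two arrows out of it, take the two coordinate functions on $\R^2$ and the maps $\R\to\R^2$ given by
\begin{equation}\label{eq:two}
\ell_1=(1,1),\qquad\ell_2=(1,\lambda).
\end{equation}
A linear automorphism of $\R^2$ which preserves each coordinate axis and the line $\R\ell_1$ is a scalar, so it cannot change $\lambda$.
\end{enumerate}
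In each case $M(2)\not\cong M(8)$, so none of these three quivers is rigid.
\end{example}

Call a branch of type $(k,p)$, with $p<\infty$, \textbf{standard} if its outward arrows come first when it is read from $z$. Call a branch of type $(k,\infty)$ standard if it consists of $k$ inward arrows and two further arrows leaving its vertex $s$. For each type there is one tree whose branches are standard, which we call the \textbf{standard tree} of that type.

The next proposition is proved in Appendix \ref{appendix}, by writing down representations which contain Example \ref{ex:small}(2) or (3) in a quotient.

\begin{proposition}\label{prop:ten}
The standard trees of the following ten types are not rigid.
\[
\begin{array}{cl@{\qquad\qquad}cl}
\textup{(N1)} & (2,0;\,2,0;\,1) & \textup{(N2)} & (2,0;\,1,\infty;\,1)\\
\textup{(N3)} & (3,0;\,1,0;\,2) & \textup{(N4)} & (2,\infty;\,1,0;\,2)\\
\textup{(N5)} & (4,0;\,1,1;\,1) & \textup{(N6)} & (3,\infty;\,1,1;\,1)\\
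\textup{(N7)} & (2,0;\,1,0;\,4) & \textup{(N8)} & (2,0;\,1,1;\,2)\\
\textup{(N9)} & (2,1;\,1,0;\,3) & \textup{(N10)} & (3,0;\,1,2;\,1)
\end{array}
\]
\end{proposition}

\begin{corollary}\label{cor:ten}
A rigid quiver has no minor of any of the types \textup{(N1)--(N10)}.
\end{corollary}

\begin{proof}
Such a minor would be rigid, by Lemma \ref{lem:minor}. A branch of type $(k,\infty)$ can be made standard by contracting all of its outward arrows except two which end at leaves, so we may assume that this has been done. The resulting tree is obtained from the standard tree by a sequence of reflections. By Proposition \ref{prop:move} the standard tree would then be rigid, contrary to Proposition \ref{prop:ten}.
\end{proof}

\subsection{The classification}

\begin{lemma}\label{lem:shape}
A connected rigid quiver $Q$ is a tree. If it has a junction, then it has type $(k,p;\,l,n;\,m)$ for some values of the parameters.
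\end{lemma}

\begin{proof}
A cycle in the underlying graph would give the loop as a minor. So $Q$ is a tree, by Lemma \ref{lem:minor} and Example \ref{ex:small}(1).

Suppose we are given three or four arrows of $Q$, none of which separates two of the others. Contracting all remaining arrows produces a star. By Example \ref{ex:small}, this star can have neither three arrows into its center, nor two arrows in and two out. We refer to these as the forbidden stars.

Let $z$ be a junction, and let $\alpha$ and $\beta$ be inward arrows in two different branches at $z$. No other branch contains an inward arrow, since this would give the first forbidden star. The other branches together contain only one leaf of $Q$, since the arrows at two such leaves would give the second. So there is exactly one more branch, and it is a path of outward arrows. Let $\gamma$ be one of them.

Take $\alpha$ as far from $z$ as possible among the inward arrows of its branch, and let $s$ be its tail. Suppose that a vertex strictly between $z$ and $s$ is incident to an arrow $\varepsilon$ which is not on the path from $z$ to $s$. If $\varepsilon$ is inward, then $\alpha,\beta,\varepsilon$ give a forbidden star. If it is outward, then $\alpha,\beta,\gamma,\varepsilon$ do. So the branch is a path as far as $s$. Beyond $s$ all arrows are outward, by the choice of $\alpha$. Hence this branch has type $(k,p)$ for some $k\geq1$ and $p\le\infty$. The same argument applies to the branch containing $\beta$.
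\end{proof}

\begin{theorem}\label{thm:main}
A connected quiver is rigid if and only if it is a tree which either has no junction or has one of the types \eqref{eq:list}.
\end{theorem}

\begin{proof}
These trees are rigid by Propositions \ref{prop:nojunction} and \ref{prop:sixtypes}. For the converse, Lemma \ref{lem:shape} allows us to assume that $Q$ is a rigid tree of type $(k,p;\,l,n;\,m)$.

By contracting arrows we can lower any finite parameter, and we can replace $\infty$ by $0$. We apply Corollary \ref{cor:ten} to the minors obtained in this way. Type (N1) forces $l=1$. If $k=1$, we are in (R1). So assume that $k\geq2$. Then (N2) forces $n<\infty$.

Suppose that $m=1$. If $n=0$ we are in (R2), and if $k=2$ we are in (R3). Otherwise $k\geq3$ and $n\geq1$. Then (N5) forces $k=3$, (N10) forces $n=1$, and (N6) forces $p<\infty$. This is (R5).

Suppose that $m\geq2$. Then (N3) forces $k=2$, (N8) forces $n=0$, (N4) forces $p<\infty$, and (N7) forces $m\le3$. If $m=2$, we are in (R4). If $m=3$, then (N9) forces $p=0$, and we are in (R6).
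\end{proof}

\begin{remark}
The proofs give a description of the answer which needs no table. A connected quiver is rigid if and only if it is a tree which can be turned into a tree with one source by a sequence of moves.
\end{remark}

\section{Consequences for Dynkin quivers, complex representations, and foliations}\label{sect:consequences}

We first specialize Theorem \ref{thm:main} to Dynkin quivers. Branches are taken at the trivalent vertex.

\begin{proposition}\label{prop:dynkin}
Every type $A$ quiver is rigid. A type $D$ quiver is rigid if and only if some branch has no inward arrow.

Let $Q$ have type $E_6$, $E_7$ or $E_8$, with branches of lengths $1$, $2$ and $r$, containing $e_1$, $e_2$ and $e_3$ inward arrows respectively. Then $Q$ is rigid unless one of the following holds, in which case it is not:
\begin{enumerate}
\item $e_1,e_2,e_3$ are all positive;
\item $e_1=0$, $e_2=2$ and $e_3\geq2$;
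\item $(e_1,e_2,e_3)=(0,1,4)$;
\item $e_1=1$, $e_2=0$ and $e_3\geq3$;
\item $(e_1,e_2,e_3)=(1,2,0)$ and $r=4$.
\end{enumerate}
\end{proposition}

\begin{proof}
There is no junction in type $A$, nor when at most one branch has an inward arrow. If all three branches have one, then Example \ref{ex:small}(2) is a minor. So assume that exactly two do. In type $D$, the quiver is then of type (R1) or (R2). In type $E$, we have $m=1$, $2$ or $r$ according to whether $e_1$, $e_2$ or $e_3$ vanishes. Comparing with \eqref{eq:list} leaves the exceptions (2) and (3) in the first case, (4) in the second, and (5) in the third.
\end{proof}

For $E_6$, $E_7$ and $E_8$, the numbers of orientations in cases (1)--(5) are
\[
9+1+0+0+0,\qquad 21+4+0+1+0,\qquad 45+11+2+5+1.
\]
This leaves $22$, $38$ and $64$ rigid orientations.

Next we turn to complex representations. We write $\overline X$ for the complex conjugate of $X$, and $X_\R$ for its underlying real representation.

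\begin{proposition}
A quiver $Q$ is rigid if and only if the following holds: two complex representations of $Q$ are topologically equivalent exactly when their indecomposable summands can be matched so that each is isomorphic to its partner or to the conjugate of its partner.
\end{proposition}

\begin{proof}
Such a matching for $M$ and $N$ gives $M_\R\cong N_\R$, because $X_\R\cong\overline X_\R$. Conversely, complexifying an isomorphism $M_\R\cong N_\R$ gives $M\oplus\overline M\cong N\oplus\overline N$, and the Krull--Schmidt theorem then provides a matching. So a matching exists if and only if $M_\R\cong N_\R$. This proves the statement for rigid $Q$.

If $Q$ is not rigid, take real representations with $M\sim N$ and $M\not\cong N$. Their complexifications have underlying real representations $M\oplus M$ and $N\oplus N$. These are topologically equivalent, and they are not isomorphic by the Krull--Schmidt theorem.
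\end{proof}

Indecomposable representations of Dynkin quivers are determined by their dimension vectors \cite{Gabriel}, so they are isomorphic to their conjugates. Proposition \ref{prop:dynkin} therefore holds without change for complex representations and complex linear isomorphisms.

Our last consequence concerns linear foliations of arbitrary dimensions and in arbitrary position.

\begin{proposition}
Let $K_1,\dots,K_t$ and $K'_1,\dots,K'_t$ be subspaces of $\R^d$. Suppose that a homeomorphism of $\R^d$ carries each translate of $K_i$ onto a translate of $K'_i$, for every $i$. Then some linear automorphism of $\R^d$ carries $K_i$ onto $K'_i$ for every $i$.
\end{proposition}

\begin{proof}
The homeomorphism descends to homeomorphisms $\R^d/K_i\to\R^d/K'_i$. Apply Theorem \ref{thm:onesource} to the star with $t$ arrows out of its center.
\end{proof}

\appendix
\section{Representations of the ten standard trees}\label{appendix}

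Here we prove Proposition \ref{prop:ten}. We place a space $V=\R^d$ at the vertex $z$, and describe each branch by a chain of subspaces of $V$. A chain $X_1\subseteq\cdots\subseteq X_{p+k}$ gives the representation
\[
V\to V/X_1\to\cdots\to V/X_p\leftarrow X_{p+k}/X_p\leftarrow\cdots\leftarrow X_{p+1}/X_p
\]
of the standard branch of type $(k,p)$, where $X_0=0$. Taking $k=0$ covers the outward path. For the standard branch of type $(k,\infty)$, we use a chain $X_1\subseteq\cdots\subseteq X_k$ as in type $(k,0)$, together with two linear functions on $X_1$. The chains for the three branches are denoted by $A_\bullet$, $B_\bullet$ and $C_\bullet$, in the order in which they appear in the type.

Each construction below gives a representation $M(\lambda)$ with the following properties.
\begin{itemize}
\item The subspaces by which we divide are coordinate subspaces, independent of $\lambda$.
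\item The other subspaces are cut out by equations $x_i=cx_j$, with $c\in\{0,1,-1,\lambda\}$.
\item The two linear functions, if present, are restrictions of coordinate functions.
\end{itemize}
The map $\kappa$ of \eqref{eq:cube} therefore descends to the quotients and carries each subspace for $\lambda=2$ onto the corresponding subspace for $\lambda=8$. It also intertwines each coordinate function with itself, using $\kappa$ on $\R$. Hence $M(2)\sim M(8)$ in every case.

An isomorphism $M(2)\cong M(8)$ would give a linear automorphism of $V$ matching the three chains, and also the kernels of the two linear functions if they are present. It would then match all subspaces formed from these by sums and intersections. We rule this out in three lemmas.

In the first two lemmas, $W$ is either $\R^3$ with the vectors \eqref{eq:three}, or $\R^2$ with the vectors \eqref{eq:two}. Let $L_i=\R\ell_i$ and define $\pi_i\colon W\to W$ by $\pi_i(w)=w_1\ell_i$. Since $\ell_i$ has first coordinate $1$, we have $w=\pi_iw$ if and only if $w\in L_i$. The space $V$ is a power of $W$. We write $\Delta\subseteq V$ for the diagonal copy of $W$, and $\pr\colon V\to W$ for the first projection.

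\begin{lemma}
The standard trees of types \textup{(N1)--(N6)} are not rigid.
\end{lemma}

\begin{proof}
We start from three configurations. In each, one of the chains has $\Delta$ as its smallest member, and $\ker\pr$, $L_1$ and $L_2$ can be recovered from the chains.

(a) On $V=W^2$, with coordinates $(w,u)$, let
\[
A_1=\{u=\pi_2w,\ w=\pi_1w\},\quad A_2=\{u=\pi_2w\},\quad B_1=\Delta,\quad C_1=\{w=0\}.
\]
Then $\ker\pr=C_1$, $\ \pr(A_1)=L_1$ and $\pr(A_2\cap B_1)=L_2$.

(b) On $V=W^3$, with coordinates $(w,u,t)$, let
\begin{gather*}
A_1=\Delta,\quad A_2=\{t=w\},\quad B_1=\{u=\pi_1w,\ t=\pi_2w\},\\
C_1=\{w=u=0\},\quad C_2=\{w=0\}.
\end{gather*}
Then $\ker\pr=C_2$ and $A_1+C_1=\{u=w\}$. So $\pr((A_1+C_1)\cap B_1)=L_1$ and $\pr(A_2\cap B_1)=L_2$.

(c) On $V=W^4$, with coordinates $(w,u,t,s)$, let
\begin{gather*}
A_1=\Delta,\quad A_2=\{s=t,\ u=w\},\quad A_3=\{s=t\},\\
B_1=\{w=u=t=0\},\quad B_2=\{u=\pi_1w,\ t=\pi_2w\},\quad C_1=\{w=s=0\}.
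\end{gather*}
Then $\ker\pr=B_1+C_1$ and $\pr(A_2\cap B_2)=L_1$. Also $C_1+(A_3\cap B_2)=\{s=\pi_2w\}$, and the intersection of this space with $A_1$ projects onto $L_2$.

Now take $W=\R^3$, and lengthen the chain which begins with $\Delta$ by adding $\{v\in\Delta\mid\pr(v)\in L_3\}$ as its new smallest member. Then (a), (b) and (c) give representations of types (N1), (N3) and (N5). An isomorphism $M(2)\cong M(8)$ would induce an automorphism of $W$ matching the three lines $L_i$. This is impossible by Example \ref{ex:small}(2).

Next take $W=\R^2$, and instead equip $\Delta$ with the two coordinates of $w$. This gives representations of types (N2), (N4) and (N6). The kernels of the two functions project onto the coordinate axes of $W$. So an isomorphism $M(2)\cong M(8)$ would induce an automorphism of $W$ matching each axis, $L_1$ and $L_2$. This is impossible by Example \ref{ex:small}(3).
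\end{proof}

\begin{lemma}
The standard tree of type \textup{(N7)} is not rigid.
\end{lemma}

\begin{proof}
Take $W=\R^3$ and $V=W^5$, with coordinates $(w,u,t,s,r)$. Let
\begin{gather*}
A_1=\Delta,\quad A_2=\{s=u,\ r=w\},\quad B_1=\{t=\pi_2w,\ s=\pi_3w,\ r=\pi_1w\},\\
C_1=\{w=u=t=s=0\},\quad C_2=\{w=u=t=0\},\quad C_3=\{w=u=0\},\quad C_4=\{w=0\}.
\end{gather*}
Then $\ker\pr=C_4$ and $\pr(A_2\cap B_1)=L_1$. Moreover,
\[
B_1+C_2=\{t=\pi_2w\}\qquad\text{and}\qquad C_3+\bigl(A_2\cap(B_1+C_1)\bigr)=\{u=\pi_3w\}.
\]
The intersections of these two spaces with $A_1$ project onto $L_2$ and $L_3$. So $M(2)\not\cong M(8)$, by Example \ref{ex:small}(2).
\end{proof}

\begin{lemma}
The standard trees of types \textup{(N8)--(N10)} are not rigid.
\end{lemma}

\begin{proof}
The coordinates $x,y,u,t$ are now real numbers, and $\pr\colon V\to\R^2$ is the projection to $(x,y)$. In each case $\ker\pr$ is a member of $C_\bullet$. We exhibit four subspaces whose images under $\pr$ are, in order, the lines
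\begin{equation}\label{eq:four}
y=0,\qquad x=0,\qquad y=x,\qquad y=\lambda x.
\end{equation}
Example \ref{ex:small}(3) then shows that $M(2)\not\cong M(8)$.

For (N8), take $V=\R^3$ with coordinates $(x,y,u)$, and let
\begin{gather*}
A_1=\{u=x,\ y=\lambda x\},\quad A_2=\{u=x\},\quad B_1=\{y=u=0\},\quad B_2=\{u=y\},\\
C_1=\{x=y=0\},\quad C_2=\{x=0\}.
\end{gather*}
The lines \eqref{eq:four} are the images of $B_1$, $C_2$, $A_2\cap B_2$ and $A_1$.

For (N9), take $V=\R^4$ with coordinates $(x,y,u,t)$, and let
\begin{gather*}
A_1=\{y=u=t=0\},\quad A_2=\{y=u=t\},\quad A_3=\{t=y\},\quad B_1=\{u=x,\ t=\lambda x\},\\
C_1=\{x=y=u=0\},\quad C_2=\{x=y=0\},\quad C_3=\{x=0\}.
\end{gather*}
Here $A_2+C_1=\{u=y\}$, and the lines \eqref{eq:four} are the images of $A_1$, $C_3$, $(A_2+C_1)\cap B_1$ and $A_3\cap B_1$.

For (N10), take $V=\R^4$ with coordinates $(x,y,u,t)$, and let
\begin{gather*}
A_1=\{u=x,\ t=y,\ y=\lambda x\},\quad A_2=\{u=x,\ t=y\},\quad A_3=\{u=x\},\\
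B_1=\{y=u=t=0\},\quad B_2=\{u=t=0\},\quad B_3=\{u=t\},\quad C_1=\{x=y=0\}.
\end{gather*}
The lines \eqref{eq:four} are the images of $B_1$, $A_3\cap B_2$, $A_2\cap B_3$ and $A_1$.
\end{proof}

Together, the three lemmas cover all ten types in Proposition \ref{prop:ten}.

\end{document}
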